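\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\begin{document}

\title{Short Proofs for $S$-Packing Colorings of Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gastineau and Togni showed that every graph of maximum degree at most $3$ has a
$(1,2,2,2,2,2,2)$-packing coloring and a $(1,1,2,2,2)$-packing coloring. We give a short
proof of each statement. The first coloring is found greedily. The second is obtained from a
proper $3$-coloring by one recoloring rule and one double count, with no configuration to
examine.

\paragraph{Keywords:} graph, coloring, $S$-packing coloring, subcubic graph.
\end{abstract}

\section{Introduction}

In a proper coloring of a graph, each color class is a stable set. More generally, a color
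class may be required to be a \emph{$d$-packing}, that is, to contain no two vertices at
distance at most $d$. Given a non-decreasing sequence $S=(s_1,\ldots,s_k)$ of positive
integers, an \emph{$S$-packing coloring}, or \emph{$S$-coloring}, of a graph $G$ is a
partition of $V(G)$ into $k$ possibly empty classes, the $i$th of which is an
$s_i$-packing~\cite{GX}.

The main result of Gastineau and Togni~\cite{GT} has two parts: subcubic graphs are
$(1,2,2,2,2,2,2)$-colorable, and they are $(1,1,2,2,2)$-colorable. Our purpose is to simplify
the proofs of both.

The first part is proved in~\cite{GT} by coloring the graph level by level, while keeping
spare colors for a final recoloring. Choi and Liu~\cite[Theorem~4.1]{CL} gave another proof,
for a list version. They delete a maximum stable set from the square of the graph, observe that
the remaining degrees are at most $6$, apply the list version of Brooks' theorem, and deal with
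components isomorphic to $K_7$ by a case analysis. We keep their degree bound. We add that the
remaining graph is connected, and that prescribing at most three vertices of the stable set
gives it a vertex of degree at most $5$. This removes both Brooks' theorem and the analysis of
$K_7$.

For the second part, Gastineau and Togni take a smallest set $X$ meeting all odd cycles, with a
secondary extremal condition. They establish ten properties of $X$, and then modify $X$ so that
Brooks' theorem applies to the graph it induces in the square. Stronger statements are now
known. Liu, Zhang and Zhang~\cite{LZZ} obtained $(1,1,2,2,3)$-colorings; on the way they show,
by excluding a series of configurations, that for a suitable $X$ the components of this induced
graph are trees and cycles. El Zein and Mortada~\cite{EM} used a three-level extremal choice to
show that, in a connected graph, the fifth color is needed at most once. Hou, Liu and
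Wang~\cite{HLW}, building on~\cite{LZZ}, proved that the Petersen graph is the only connected
subcubic graph that needs it at all. A list version is given in~\cite[Theorem~4.2]{CL}.

We borrow the idea of minimizing $X$ from~\cite{GT}. Exchanges between $X$ and a class of color
$1$, and the freedom to recolor a vertex with three neighbors in $X$, are already used
in~\cite{EM,LZZ}. The difference here is that Brooks' theorem is applied at the start, to $G$
itself, so that $X$ is stable. A whole component can then be recolored in one step, and an edge
count replaces the structural analysis.

Section~2 treats $(1,2,\ldots,2)$-colorings and Section~3 treats $(1,1,2,\ldots)$-colorings.
At the end of Section~3 we show that the same count also gives the above colorability results
of~\cite{EM,LZZ}. Section~4 contains some questions.

\subsection{Notation}

Graphs are finite and simple, and \emph{subcubic} means of maximum degree at most $3$. We write
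$N(u)$ for the set of neighbors of $u$ in $G$, and $N[u]=N(u)\cup\{u\}$. As in~\cite{GT}, for
$X\subseteq V(G)$ we let $G_X$ be the graph on $X$ in which two distinct vertices are adjacent
when their distance \emph{in $G$} is at most $2$. A proper $k$-coloring of $G_X$ is thus a
partition of $X$ into $k$ sets that are $2$-packings of $G$.

The only outside result used in our proofs is the following case of Brooks'
theorem~\cite{Br}: \emph{every connected subcubic graph other than $K_4$ has a proper
$3$-coloring.} It is needed only in Section~3.

\section{$(1,2,\ldots,2)$-coloring}

The last step of the next proof is the usual greedy coloring towards a root, as
in~\cite{Lo}.

\begin{Theorem}[\cite{GT}]\label{t1}
Subcubic graphs admit $(1,2,2,2,2,2,2)$-colorings.
\end{Theorem}

\begin{proof}
We may assume that the subcubic graph $G$ is connected and has at least three vertices. It
suffices to find a stable set $I$ such that $H=G_{V(G)\setminus I}$ has a proper $6$-coloring.

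Let $I$ be any inclusion-maximal stable set. Then $H$ is connected, because a path of $G$ never
has two consecutive vertices in $I$. The neighborhood in $H$ of a vertex $v\notin I$ is the
union of the at most three sets
\[
T_v(u)=N[u]\setminus(I\cup\{v\}),\qquad u\in N(v).
\]
By maximality, $I$ meets $N[u]$, so $|T_v(u)|\le 2$. Hence $H$ has maximum degree at most $6$.

We now choose $I$ so that some vertex $v$ has degree at most $5$ in $H$. If $G$ has a triangle
or a $4$-cycle, any $I$ will do. Indeed, $I$ misses two vertices $v,z$ of the triangle, or two
opposite vertices $v,z$ of the $4$-cycle, and then $z$ lies in two of the sets $T_v(u)$.
Otherwise, take a path $wvu$ in $G$. The set $\{w\}\cup(N(u)\setminus\{v\})$ is stable, and we
extend it to a maximal stable set $I$. Then $v\notin I$ and $T_v(u)=\{u\}$, as required.

Color $H$ greedily, in order of non-increasing distance to $v$ in $H$. When its turn comes,
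each vertex other than $v$ still has an uncolored neighbor. So every vertex, including $v$, has
at most five colored neighbors at its turn, and six colors suffice.
\end{proof}

As noted in~\cite{GT}, six colors $2$ are necessary for the Petersen graph: it has ten
vertices, diameter $2$ and no stable set of size $5$.

\section{$(1,1,2,\ldots)$-coloring}

\begin{Theorem}[\cite{GT}]\label{t2}
Subcubic graphs admit $(1,1,2,2,2)$-colorings.
\end{Theorem}

\begin{proof}
We may assume that the subcubic graph $G$ is connected and is not $K_4$, whose vertices can all
receive different colors. By Brooks' theorem, $V(G)$ has a partition into three possibly empty
stable sets $A,B,X$. Choose one with $|X|$ minimum. The sets $A$ and $B$ receive the two colors
$1$, and it remains to find a proper $3$-coloring of $G_X$.

Let $Y$ be the vertex set of a component of $G_X$. For $i=1,2,3$, let $W_i\subseteq A\cup B$ be
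the set of vertices of $G$ with exactly $i$ neighbors in $Y$, and put $W=W_1\cup W_2$. Consider
the partition of $V(G)$ into the following three sets:
\begin{itemize}
\item $A'=\bigl(A\setminus(W\cup W_3)\bigr)\cup Y$, which is stable because all neighbors of
      $Y$ have been removed;
\item $B'=B\cup W_3$, which is stable because the vertices of $W_3$ have no neighbor outside
      $Y$;
\item $X'=(X\setminus Y)\cup(A\cap W)$, which is stable because, $Y$ being a component of
      $G_X$, no vertex has neighbors in both $Y$ and $X\setminus Y$.
\end{itemize}
The minimality of $|X|$ gives $|A\cap W|\ge|Y|$. By symmetry $|B\cap W|\ge|Y|$, and so
$|W|\ge 2|Y|$.

As $Y$ is stable, the ends of every edge of $G_Y$ have a common neighbor in $G$. A vertex of
$W_2$ accounts for one such pair, and a vertex of $W_3$ for three. Counting the edges of $G$
that leave $Y$ gives $\sum_{y\in Y}d_G(y)=|W_1|+2|W_2|+3|W_3|$. Therefore
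\begin{equation}\label{count}
|E(G_Y)|\ \le\ |W_2|+3|W_3|\ =\ \sum_{y\in Y}d_G(y)-|W|\ \le\ 3|Y|-2|Y|\ =\ |Y|.
\end{equation}
Thus each component of $G_X$ is a tree plus at most one edge. Color the tree with two colors,
and give a third color to one end of the extra edge, if there is one.
\end{proof}

Three colors $2$ are necessary, again for the Petersen graph~\cite{GT}.

The result of Gastineau and Togni is now proved in full. One gets more from~\eqref{count} by
breaking ties in favor of vertices close to a fixed root. This is a variant of an idea of
El Zein and Mortada~\cite{EM}, who weight each vertex by its distance to the vertices of
degree $2$.

\begin{prop}\label{p1}
Let $G\ne K_4$ be a connected subcubic graph. Then $V(G)$ has a partition into stable sets
$A,B,X$ such that $G_X$ has at most one cycle, and has none if $G$ is not cubic.
\end{prop}

\begin{proof}
Order the vertices as $v_1,\ldots,v_n$ so that $v_1$ has minimum degree and every other vertex
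has an earlier neighbor. Give $v_i$ the weight $2^{-i}$, so that each vertex outweighs all later
ones together. Among the partitions with $|X|$ minimum, choose one in which $X$ has maximum
total weight. We keep the notation of the previous proof.

Suppose that the component $G_Y$ contains a cycle. Then equality holds throughout
\eqref{count}. Hence $G_Y$ has exactly one cycle, all vertices of $Y$ have degree $3$ in $G$,
and $|A\cap W|=|B\cap W|=|Y|$. Let $z$ be the first vertex of $Y\cup W\cup W_3$. If $z\in W$,
say $z\in A$, then $X'$ has the same size as $X$ and larger weight, a contradiction. So
$z\in Y\cup W_3$. In particular, $z$ has degree $3$ and all its neighbors lie in
$Y\cup W\cup W_3$. It therefore has no earlier neighbor, which means that $z=v_1$.

It follows that $G$ is cubic and that $Y$ meets $N[v_1]$. At most one component of $G_X$ meets
$N[v_1]$, since any two vertices of this set are at distance at most $2$.
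\end{proof}

\begin{coro}[\cite{EM}; see \cite{LZZ} for $(1,1,2,2,3)$-colorability]
For every $k\ge 2$, a connected subcubic graph has a $(1,1,2,2,k)$-coloring in which the last
color is used at most once, and is not used if the graph is not cubic.
\end{coro}

\begin{proof}
This is clear for $K_4$. Otherwise, take the partition of Proposition~\ref{p1} and give the two
colors $1$ to $A$ and $B$. If $G_X$ has a cycle, give the last color to one vertex of this
cycle. The rest of $G_X$ is a forest, which we color properly with two colors $2$.
\end{proof}

\section{Concluding remarks}

Both proofs give polynomial algorithms. For Theorem~\ref{t2}, there is no need to find a
smallest $X$. Start from any proper $3$-coloring, and apply the recoloring as long as some
component has $|A\cap W|<|Y|$ or $|B\cap W|<|Y|$; each step decreases $|X|$.

The arguments above leave the following questions unanswered. The last two come
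from~\cite{GT}.
\begin{itemize}
\item Does the equality case of~\eqref{count} lead to a short proof of the theorem of Hou, Liu
      and Wang~\cite{HLW}?
\item Do five colors $2$ suffice in Theorem~\ref{t1} for connected graphs other than the
      Petersen graph?
\item Is the Petersen graph the only connected subcubic graph without a $(1,1,2,3)$-coloring?
\end{itemize}

\end{document}
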